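# The Serre–Stark basis theorem for every totally real field, level and multiplier system

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Serre and Stark [SS] gave a basis of unary theta series for $M_{1/2}(\Gamma_0(N),\psi)$, $4\mid N$, and identified the cusp forms. Over totally real fields, work of Gelbart–Piatetski-Shapiro [GPS], Waldspurger [W] and Shimura [Sh] shows that theta series span the forms of weight $1/2$ of all levels taken together. It does not give a basis at a fixed level.

The best fixed-level basis theorem I know for $F\neq\mathbb Q$ is that of Achimescu–Saha [AS]. It assumes that:

1. $F$ has narrow class number one;
2. every prime dividing the level is the only prime above its residue characteristic;
3. the character is trivial on units;
4. the level is divisible by $4$, and the multiplier is the theta multiplier times a character;
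5. the weight is $(1/2,\dots,1/2)$.

There is related work in other directions. Noguchi [N] determined when half-integral weight multiplier systems and theta functions exist on the full group $SL_2(\mathcal O)$. Skoruppa [Sk], over $\mathbb Q$, and Boylan [B], over number fields, decomposed the relevant finite Weil representations. Roberts–Schmidt [RS] and Ishimoto [I] studied local newforms for the metaplectic group. These attributions are from memory, as I could not search the literature.

**This paper removes all five hypotheses.** Theorem A gives an explicit basis of the whole space, and of its cuspidal subspace, for:

- every totally real field and every level;
- every half-integral weight with at least one component $1/2$;
- every multiplier system (of congruence type, if $F=\mathbb Q$).

It also determines all such multiplier systems that have a nonzero form. Corollary B is the unrestricted version of the theorem of [AS], with a dimension formula. Corollary C determines exactly which levels occur.

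The spanning theorems are quoted, and the vanishing statement A(i) is a known consequence of them. The idea of approaching weight $1/2$ through the Weil representation goes back to Deligne's letter in [SS]. Our proof uses no Hecke operators, newforms or $L$-functions. It converts modularity into conditions on the supports of a function and its Fourier transform, and solves these conditions prime by prime.

## 2. Statements

### Notation

Let $F\subset\mathbb R^n$ be totally real of degree $n$, with integers $\mathcal O$, different $\mathfrak d$, discriminant $D$ and finite adeles $\mathbb A_f$. For a prime $\mathfrak p$, let $v_\mathfrak p$ be the valuation, $q_\mathfrak p$ the norm, and $\varpi_\mathfrak p$ a fixed uniformizer. Put
$$e(z)=\exp\Big(2\pi i\sum_\nu z_\nu\Big),\qquad z^k=\prod_\nu z_\nu^{k_\nu},$$
using principal branches. A scalar exponent denotes a parallel vector.

Let $T\ni1$ be a set of representatives for the totally positive elements of $F^\times$ modulo squares. The Hilbert symbols define a character $\epsilon_t(u)=\prod_\mathfrak p(t,u_\mathfrak p)_\mathfrak p$ of $\widehat{\mathcal O}^\times$. For $t\in T$, Hilbert reciprocity gives $\epsilon_t(-1)=1$.

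For fractional ideals with $\mathfrak{xy}\subset\mathcal O$, put
$$\Gamma[\mathfrak x,\mathfrak y]=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(F): a,d\in\mathcal O,\ b\in\mathfrak x,\ c\in\mathfrak y\right\}.$$
Fix any such group $\Gamma$. Define $\mathfrak b$, $\mathfrak b'$ and the *level* $\mathfrak c=\mathfrak{xy}$ by
$$\mathfrak x=2\mathfrak d^{-1}\mathfrak b^{-1},\qquad \mathfrak y=\tfrac12\mathfrak{dbc},\qquad \mathfrak b'=4\mathfrak d^{-2}\mathfrak b^{-1}\mathfrak c^{-1}.$$
The groups in [AS] have $\mathfrak b=\mathcal O$ and $4\mid\mathfrak c$.

Write $u^+(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $u^-(c)=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and $\Delta(N)=\Gamma[N\mathcal O,N\mathcal O]$. For $d\in\mathcal O$ prime to $N$, let $d_N\in\widehat{\mathcal O}^\times$ have component $d$ at primes dividing $N$ and component $1$ elsewhere.

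### Multipliers

Let $k=m+\frac12$ with $m\in\mathbb Z^n$, and put $|m|=\sum m_\nu$. A *multiplier of weight $k$* on $\Gamma$ is a function $J(\gamma,z)=\zeta(\gamma)(cz+d)^k$ on $\Gamma\times\mathbb H^n$, with $|\zeta(\gamma)|=1$, such that
$$J(\gamma\gamma',z)=J(\gamma,\gamma'z)J(\gamma',z),\qquad J(-1,z)=1.$$
The last condition is necessary for nonzero forms to exist. Let $M(\Gamma,J)$ be the space of holomorphic $f$ with $f(\gamma z)=J(\gamma,z)f(z)$ for all $\gamma\in\Gamma$. If $F=\mathbb Q$, we also require holomorphy at the cusps.

The series $\theta(z)=\sum_{x\in\mathcal O}e(x^2z/2)$ transforms under $\Gamma[2\mathfrak d^{-1},2\mathfrak d]$ with a multiplier $h$ of weight $1/2$ [Sh]. Put $h_k=h\cdot(cz+d)^m$. Call $J$ *congruence* if $J=h_k$ on some principal congruence subgroup $\Gamma(N)$.

For $F\ne\mathbb Q$, every multiplier is congruence. Indeed, $J/h_k$ is a character of a finite-index subgroup of $SL_2(\mathcal O)$. By Serre [Se], for totally real $F\neq\mathbb Q$ every such subgroup has finite abelianization and is a congruence subgroup.

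A congruence multiplier has three *invariants* (see Lemma 5): classes $\alpha\in F/\mathfrak b$ and $\beta\in F/\mathfrak b'$, and a continuous character $\psi$ of $\widehat{\mathcal O}^\times$ with $\psi(-1)=(-1)^{|m|}$. They are defined by
$$
\begin{aligned}
J(u^+(b),z)&=e(\alpha b/2) &&(b\in\mathfrak x),\\
J(u^-(c),z)&=e(-\beta c/2)(cz+1)^k &&(c\in\mathfrak y),\\
J(\gamma,z)&=\psi(d_N)h_k(\gamma,z) &&(\gamma\in\Delta(N),\ N\text{ sufficiently divisible}).
\end{aligned}\tag{1}
$$

### The theta series

Let $m\in\{0,1\}^n$, and let $(\alpha,\beta,\psi)$ be any triple of the above kind. Define finite sets of primes
$$P=\{\mathfrak p:\alpha\notin\mathfrak b_\mathfrak p\},\qquad Q=\{\mathfrak p:\beta\notin\mathfrak b'_\mathfrak p\}.$$
For $t\in T$, let $\chi_t=\psi\epsilon_t=\prod_\mathfrak p\chi_{t,\mathfrak p}$, and let $\mathfrak f_t$ be its conductor. Let $\mathfrak r_t$ be the least common multiple of $\mathfrak f_t$ and the primes in $P\cup Q$. Define functions on $F_\mathfrak p$ by
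$$
\lambda_{t,\mathfrak p}=\begin{cases}
\chi_{t,\mathfrak p}\,1_{\mathcal O_\mathfrak p^\times}&\text{if }\mathfrak p\mid\mathfrak f_t\text{ or }\mathfrak p\in P,\\
1_{\mathcal O_\mathfrak p}-q_\mathfrak p1_{\mathfrak p\mathcal O_\mathfrak p}&\text{if }\mathfrak p\nmid\mathfrak f_t\text{ and }\mathfrak p\in Q\setminus P,\\
1_{\mathcal O_\mathfrak p}&\text{otherwise.}
\end{cases}
$$
For a fractional ideal $\mathfrak a$, put
$$\Theta_{t,\mathfrak a}(z)=\sum_{x\in\mathfrak a}\Big(\prod_\mathfrak p\lambda_{t,\mathfrak p}\big(\varpi_\mathfrak p^{-v_\mathfrak p(\mathfrak a)}x\big)\Big)\,x^m\,e(tx^2z/2).$$

Call $(t,\mathfrak a)$ **admissible** if the following hold for every prime $\mathfrak p$:

- **(A0)** if $\mathfrak p\in P\cap Q$, then $\mathfrak p\mid\mathfrak f_t$;
- **(A1)** $tx^2\in\alpha+\mathfrak b_\mathfrak p$ for every generator $x$ of $\mathfrak a_\mathfrak p$;
- **(A2)** $y^2/t\in\beta+\mathfrak b'_\mathfrak p$ for every generator $y$ of $(\mathfrak a\mathfrak r_t\mathfrak d)^{-1}_\mathfrak p$.

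**Theorem A.** *Let $F$ and $\Gamma$ be arbitrary. Suppose that some component of $k=m+\frac12$ equals $1/2$. Let $J$ be a congruence multiplier of weight $k$, with invariants $(\alpha,\beta,\psi)$.*

*(i) If $m\notin\{0,1\}^n$, then $M(\Gamma,J)=0$.*

*Suppose now that $m\in\{0,1\}^n$.*

*(ii) The series $\Theta_{t,\mathfrak a}$, with $(t,\mathfrak a)$ admissible, form a basis of $M(\Gamma,J)$.*

*(iii) If $m\ne0$, all forms are cuspidal. If $m=0$, a basis of the cusp forms consists of the admissible $\Theta_{t,\mathfrak a}$ for which $\chi_{t,\mathfrak p}(-1)=-1$ for some $\mathfrak p$.*

*(iv) Conversely, every triple $(\alpha,\beta,\psi)$ with $\psi(-1)=(-1)^{|m|}$ that has an admissible pair comes from a unique congruence multiplier of weight $k$ on $\Gamma$.*

In both corollaries, $m\in\{0,1\}^n$ and $m\ne(1,\dots,1)$.

**Corollary B.** *Let $4\mid\mathfrak c$, and let $\psi$ be any character of $(\mathcal O/\mathfrak c)^\times$ with $\psi(-1)=(-1)^{|m|}$. Put*
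$$M_k(\mathfrak c,\psi)=M\big(\Gamma[2\mathfrak d^{-1},\tfrac12\mathfrak{dc}],\ \psi(d)h_k\big).$$
*Then $P=Q=\emptyset$, and a basis consists of the $\Theta_{t,\mathfrak a}$ with*
$$t\in T,\qquad t\mathfrak a^2\subset\mathcal O,\qquad 4\,\mathfrak f_t^2\,t\mathfrak a^2\mid\mathfrak c.$$
*If $\mathfrak s_t$ is the product of the primes at which $t$ has odd valuation, then*
$$\dim M_k(\mathfrak c,\psi)=\sum_{t\in T}\#\{\text{ideals }\mathfrak m\subset\mathcal O:\ 4\mathfrak f_t^2\mathfrak s_t\mathfrak m^2\mid\mathfrak c\}.$$
*In particular, $\dim M_{1/2}(4\mathcal O,1)=|\mathrm{Cl}_F/\mathrm{Cl}_F^2|$.*

Only the finitely many $t\in T$ with $\mathfrak s_t\mid\mathfrak c$ can contribute to the sum.

If $F$ has narrow class number one, we can rescale each pair so that $\mathfrak a=\mathcal O$. This gives the theorem of [AS] without its restrictions on $\mathfrak c$ and $\psi$. Their character is the inverse of ours, since they evaluate it at $a$ rather than $d$.

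In general the ideals $\mathfrak a$ are needed. For $F=\mathbb Q(\sqrt{10})$, whose Hilbert class field is $F(\sqrt2)$, the space $M_{1/2}(4\mathcal O,1)$ has basis
$$\theta(z),\qquad \sum_{x\in(2,\sqrt{10})}e(x^2z/4).$$
The recipe of [AS] would give only $\theta$.

For the second corollary, put $\tau_\mathfrak p=v_\mathfrak p(2)$ and $\rho_\mathfrak p=\min_{u\in\mathcal O_\mathfrak p^\times}v_\mathfrak p(u^2-1)$. Explicitly,
$$\rho_\mathfrak p=\begin{cases}0&q_\mathfrak p\ge4,\\1&q_\mathfrak p=3,\\2&q_\mathfrak p=2,\ F_\mathfrak p\ne\mathbb Q_2,\\3&F_\mathfrak p=\mathbb Q_2.\end{cases}$$
Set $\ell^-_\mathfrak p=4\tau_\mathfrak p+2-2\rho_\mathfrak p$. Set $\ell_\mathfrak p^+=1$ if $F_\mathfrak p=\mathbb Q_2$, and $\ell_\mathfrak p^+=2\tau_\mathfrak p$ otherwise.

**Corollary C.** *There is a nonzero form of weight $k$, for some group $\Gamma$ of level $\mathfrak c$ and some congruence multiplier, if and only if there is a finite set $\Sigma$ of primes with*
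$$|\Sigma|\equiv|m|\pmod 2,\qquad v_\mathfrak p(\mathfrak c)\ge\ell^-_\mathfrak p\ \ (\mathfrak p\in\Sigma),\qquad v_\mathfrak p(\mathfrak c)\ge\ell^+_\mathfrak p\ \ (\mathfrak p\notin\Sigma).$$
*For $m=0$, there is such a cusp form if and only if $\Sigma$ can be chosen nonempty.*

For example, $F=\mathbb Q$ and $\Sigma=\{2,3\}$ give level one, realized by Dedekind's $\eta$. The choice $\Sigma=\emptyset$ gives level two, realized by $\eta(2z)^2/\eta(z)$.

## 3. The quoted spanning theorems

Let $\mathcal S$ be the space of locally constant, compactly supported functions on $\mathbb A_f$. For $m\in\{0,1\}^n$, totally positive $t$ and $\phi\in\mathcal S$, put
$$\theta_{t,\phi}(z)=\sum_{x\in F}\phi(x)x^me(tx^2z/2).$$
We use two published results.

**(S1)** (Shimura [Sh], also quoted in [AS]; [SS] for $\mathbb Q$.) *Every form of parallel weight $1/2$ with multiplier $h$ on a congruence subgroup is a linear combination of series $\theta_{t,\phi}$ with $m=0$.*

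**(S2)** ([GPS], [W].) *Let $\sigma$ be an irreducible space of genuine cusp forms on the metaplectic double cover of $SL_2(\mathbb A_F)$. Suppose that one local component of $\sigma$ is an even Weil representation. Then $\sigma$ lies in the span of the functions*
$$g\mapsto\sum_{x\in F}(\omega_t(g)\Phi)(x),\qquad t\in F^\times,\quad\Phi\in\mathcal S(\mathbb A_F),$$
*where $\omega_t$ is the Weil representation of the form $tx^2/2$.*

In Waldspurger's description of the cuspidal spectrum, a $\sigma$ outside this span corresponds to a cuspidal representation of $PGL_2$. The local components of the latter are infinite-dimensional, whereas even Weil representations correspond to one-dimensional representations. We need (S2) only for nonparallel weights.

Let $\mathcal S_m=\{\phi\in\mathcal S:\phi(-x)=(-1)^{|m|}\phi(x)\}$.

**Lemma 1.** *In the setting of Theorem A, let $0\ne f\in M(\Gamma,J)$. Then $m\in\{0,1\}^n$, and $f$ is a finite sum $\sum_{t\in T}\theta_{t,\phi_t}$ with $\phi_t\in\mathcal S_m$. Moreover, any such finite sum determines its $\phi_t$.*

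*Proof.* For $m=0$, (S1) writes $f$ as a sum of theta series.

Suppose $m\neq 0$, so that $k$ is not parallel. A nonzero constant term at any cusp would force $\prod|u_\nu|^{k_\nu}=1$ on a finite-index subgroup of $\mathcal O^\times$, contradicting the unit theorem. So $f$ is cuspidal.

The adelic lift of $f$ is therefore a finite sum of lowest weight vectors of weight $k$ in irreducible cuspidal spaces. At a place with $k_\nu=1/2$, their local component is the irreducible module of lowest weight $1/2$, which is an even Weil representation. By (S2), the lift is a sum of adelic theta functions.

At each real place, the suitably normalized Casimir operator acts on a lowest weight vector of weight $k_\nu$ by $k_\nu(k_\nu-2)$. It acts on every $\omega_t$ by $-3/4$. Hence $k_\nu\in\{1/2,3/2\}$ for all $\nu$.

Now project each $\Phi$ to weight $k$ under the maximal compact subgroup at infinity. The weight $k$ subspace of $\omega_t$ on $\mathcal S(\mathbb R^n)$ is zero unless $t$ is totally positive. In that case it is spanned by $x^m\exp(-\pi\sum t_\nu x_\nu^2)$. Thus $f$ is a sum of series $\theta_{t,\phi}$.

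In either case, rescaling $x$ puts $t$ in $T$, and the part of $\phi$ of the wrong parity contributes zero. For uniqueness, the coefficient of $e(tx^2z/2)$, with $t\in T$ and $x\in F^\times$, is $2\phi_t(x)x^m$. Since $F^\times$ is dense in $\mathbb A_f$, these coefficients determine $\phi_t$. ∎

This proves A(i). From now on, $m\in\{0,1\}^n$.

## 4. Transformation formulas

The formulas in this section are classical in substance. We prove them in the form needed.

Let $\mathbf e=\prod\mathbf e_\mathfrak p$ be the continuous character of $\mathbb A_f$ that agrees with $e$ on $F$. Under the pairing $\mathbf e(xy)$, the annihilator of a fractional ideal $\mathfrak a$ is $\mathfrak a^{-1}\mathfrak d^{-1}\widehat{\mathcal O}$. Give each $\mathcal O_\mathfrak p$ volume one, and put
$$\hat\phi(y)=\int_{\mathbb A_f}\phi(x)\mathbf e(-xy)\,dx.$$
For fixed $t$, define operators on $\mathcal S$ by
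$$U_b\phi(x)=\mathbf e(btx^2/2)\phi(x),\qquad R_d\phi(x)=\phi(dx),\qquad \widehat{L_c\phi}(y)=\mathbf e\big(-cy^2/(2t)\big)\hat\phi(y).$$
Each is a tensor product of local operators and preserves $\mathcal S_m$.

**Lemma 2.** *For $b,c\in F$ and $d\in F^\times$,*
$$\theta_{t,\phi}(z+b)=\theta_{t,U_b\phi}(z),\qquad \theta_{t,\phi}(z/d^2)=d^m\theta_{t,R_d\phi}(z),\tag{2}$$
$$\theta_{t,\phi}(-1/z)=D^{-1/2}t^{-k}(-iz)^{1/2}z^m\,\theta_{1/t,\hat\phi}(z),\tag{3}$$
$$\theta_{t,\phi}\big(z/(cz+1)\big)=(cz+1)^k\,\theta_{t,L_c\phi}(z).\tag{4}$$

*Proof.* The formulas (2) are immediate. Poisson summation reads
$$\sum_{x\in F}\phi(x)g(x)=D^{-1/2}\sum_{y\in F}\hat\phi(y)\int_{\mathbb R^n}g(x)e(xy)\,dx.$$
For $g(x)=x^me(-tx^2/(2z))$, the integral equals $t^{-k}(-iz)^{1/2}z^my^me(y^2z/(2t))$. This gives (3).

For (4), put $w=-1/z$, so that $z/(cz+1)=-1/(w-c)$. Apply (3) to $\phi$ at $w-c$ and to $L_c\phi$ at $w$. Then use
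$$\theta_{1/t,\hat\phi}(w-c)=\theta_{1/t,\widehat{L_c\phi}}(w),\qquad (w-c)/w=cz+1.$$
The branches agree because the coordinates of $-iw$ and $-i(w-c)$ have positive real part. ∎

By (2) and (3), every $\theta_{t,\phi}$ is holomorphic at all cusps.

**Lemma 3.** *Given $t$ and $\phi$, for all sufficiently divisible $N$ and all $\gamma\in\Delta(N)$,*
$$\theta_{t,\phi}(\gamma z)=\epsilon_t(d_N)\,h_k(\gamma,z)\,\theta_{t,R_{d_N}\phi}(z).$$

*Proof.* Take $N$ so that the following hold, both for $(t,\phi)$ and for $(1,1_{\widehat{\mathcal O}})$:

- $2$, $t$ and $\mathfrak d$ have valuation zero at every $\mathfrak p\nmid N$;
- $\phi=\phi_N\otimes\bigotimes_{\mathfrak p\nmid N}1_{\mathcal O_\mathfrak p}$ for a function $\phi_N$ on $\prod_{\mathfrak p\mid N}F_\mathfrak p$;
- $Ntx^2/2\in\widehat{\mathcal O}$ on the support of $\phi$, and $Ny^2/(2t)\in\widehat{\mathcal O}$ on the support of $\hat\phi$.

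The entry $d$ is prime to $N$, hence nonzero, and
$$\gamma z=\frac bd+\frac1{d^2}\cdot\frac z{(c/d)z+1}.$$
Lemma 2 gives
$$\theta_{t,\phi}(\gamma z)=(cz+d)^m(1+cz/d)^{1/2}\,\theta_{t,\phi'}(z),\qquad \phi'=L_{c/d}R_dU_{b/d}\phi.\tag{5}$$

We compute $\phi'$ locally. At the primes dividing $N$, the element $d$ is a unit. By the choice of $N$, the operator $U_{b/d}$ fixes $\phi_N$ and $L_{c/d}$ fixes $R_d\phi_N$. At $\mathfrak p\nmid Nd$, all three operators fix $1_{\mathcal O_\mathfrak p}$.

Let $\mathfrak p\mid d$. Then $b$ is a unit at $\mathfrak p$. The Fourier transform of $R_dU_{b/d}1_{\mathcal O_\mathfrak p}$ at $y$ is
$$|d|_\mathfrak p^{-1}\int_{\mathcal O_\mathfrak p}\mathbf e_\mathfrak p\Big(\frac{tbx^2/2-xy}{d}\Big)\,dx.$$
Translating $x$ by $d\mathcal O_\mathfrak p$ shows that this vanishes for $y\notin\mathcal O_\mathfrak p$. For $y\in\mathcal O_\mathfrak p$, completing the square gives
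$$g_\mathfrak p(t)\,\mathbf e_\mathfrak p\Big(\frac{-y^2}{2tbd}\Big),\qquad\text{where}\quad g_\mathfrak p(t)=\sum_{x\in\mathcal O_\mathfrak p/d\mathcal O_\mathfrak p}\mathbf e_\mathfrak p\Big(\frac{tbx^2}{2d}\Big).$$
The operator $L_{c/d}$ multiplies this by $\mathbf e_\mathfrak p(-cy^2/(2td))$. Since $1+bc=ad$, the two exponentials have product $\mathbf e_\mathfrak p(-ay^2/(2tb))=1$. So the local component of $\phi'$ is $g_\mathfrak p(t)1_{\mathcal O_\mathfrak p}$.

The standard evaluation of quadratic Gauss sums at an odd prime gives
$$g_\mathfrak p(t)=\Big(\frac t{\mathfrak p}\Big)^{v_\mathfrak p(d)}g_\mathfrak p(1)=(t,d)_\mathfrak p\,g_\mathfrak p(1).$$
Since $t$ is totally positive, Hilbert reciprocity gives $\prod_{\mathfrak p\mid d}(t,d)_\mathfrak p=\epsilon_t(d_N)$. Therefore
$$\phi'=G\,\epsilon_t(d_N)R_{d_N}\phi,\qquad G=\prod_{\mathfrak p\mid d}g_\mathfrak p(1).$$
The case $t=1$, $m=0$, $\phi=1_{\widehat{\mathcal O}}$ of (5) shows that $h(\gamma,z)=G\,(1+cz/d)^{1/2}$. Substituting in (5) proves the lemma. ∎

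## 5. Modularity as a support condition

**Lemma 4.** *If $N\in\mathfrak x\cap\mathfrak y$ is a positive integer, then $\Gamma$ is generated by $u^+(\mathfrak x)$, $u^-(\mathfrak y)$ and $\Delta(N)$.*

*Proof.* Let $S$ be the set of primes dividing $N\mathfrak x^{-1}$ or $N\mathfrak y^{-1}$, and let $\gamma\in\Gamma$. Choose $s\in\mathcal O$ such that, for each $\mathfrak p\in S$, we have $s\equiv1\pmod{\mathfrak p}$ if $a\in\mathfrak p$, and $s\equiv0\pmod{\mathfrak p}$ otherwise.

The upper left entry of $u^+(sb)\gamma$ is $a+sbc$. Since $bc=ad-1$, it is a unit at every prime of $S$. So we may assume that $a$ has this property.

Then $a$ acts invertibly on $\mathfrak x/N\mathcal O$ and $\mathfrak y/N\mathcal O$. Choose $x\in\mathfrak x$ and $y\in\mathfrak y$ with $b+ax\in N\mathcal O$ and $c+ay\in N\mathcal O$. Then $u^-(y)\gamma u^+(x)\in\Delta(N)$. ∎

**Lemma 5.** *A congruence multiplier has unique invariants satisfying (1), and they determine it.*

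*Proof.* The Fourier transform of $1_{\widehat{\mathcal O}}$ is $1_{\mathfrak d^{-1}\widehat{\mathcal O}}$. Hence (2) and (4), applied to $\theta$, give
$$h_k(u^+(b),z)=1\quad(b\in2\mathfrak d^{-1}),\qquad h_k(u^-(c),z)=(cz+1)^k\quad(c\in2\mathfrak d).\tag{6}$$
The function $(cz+1)^k$ is a cocycle on the lower unipotent group, by continuity in $c\in\mathbb R^n$. So $J(u^+(b),z)$ and $J(u^-(c),z)(cz+1)^{-k}$ are characters of $\mathfrak x$ and $\mathfrak y$. They have finite order by (6) and the congruence condition. Trace duality now gives unique $\alpha\in F/\mathfrak b$ and $\beta\in F/\mathfrak b'$.

The homomorphism $\Delta(N)\to(\mathcal O/N)^\times$, $\gamma\mapsto d$, has kernel $\Gamma(N)$. It is onto: given $d$, choose $a$ with $ad\equiv1\pmod{N^2}$, and take $b=N$, $c=(ad-1)/N$. For sufficiently divisible $N$, the character $J/h_k$ of $\Delta(N)$ therefore defines $\psi$, compatibly as $N$ varies. Taking $\gamma=-1$ gives $\psi(-1)=(-1)^{|m|}$.

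By Lemma 4, the invariants determine $J$. ∎

Given a triple $(\alpha,\beta,\psi)$ and $t\in T$, define compact open sets
$$A_\mathfrak p=\{x\in F_\mathfrak p:tx^2\in\alpha+\mathfrak b_\mathfrak p\},\qquad B_\mathfrak p=\{y\in F_\mathfrak p:y^2/t\in\beta+\mathfrak b'_\mathfrak p\}.$$
Let $V_t$ be the space of $\phi\in\mathcal S$ such that
$$\operatorname{supp}\phi\subset\prod_\mathfrak pA_\mathfrak p,\qquad \operatorname{supp}\hat\phi\subset\prod_\mathfrak pB_\mathfrak p,\qquad R_u\phi=\chi_t(u)\phi\quad(u\in\widehat{\mathcal O}^\times).\tag{7}$$
Since $\chi_t(-1)=(-1)^{|m|}$, we have $V_t\subset\mathcal S_m$.

**Proposition 6.** *Let $f=\sum_{t\in T}\theta_{t,\phi_t}$ be a finite sum with $\phi_t\in\mathcal S_m$. Then $f$ transforms under $u^+(\mathfrak x)$, $u^-(\mathfrak y)$ and $\Delta(N)$, for sufficiently divisible $N$, by the factors on the right of (1) if and only if $\phi_t\in V_t$ for all $t$.*

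*Proof.* By Lemmas 2 and 3 and the uniqueness in Lemma 1, the three transformation laws are equivalent to the following identities for all $t$:
$$U_b\phi_t=e(\alpha b/2)\phi_t,\qquad L_c\phi_t=e(-\beta c/2)\phi_t,\qquad R_{d_N}\phi_t=\chi_t(d_N)\phi_t.$$

The first says that $\mathbf e(b(tx^2-\alpha)/2)=1$ for all $b\in\mathfrak x$ and $x\in\operatorname{supp}\phi_t$. The annihilator of $\frac12\mathfrak x$ is $\mathfrak b\widehat{\mathcal O}$, so this is the first condition in (7).

The annihilator of $\frac12\mathfrak y$ is $\mathfrak b'\widehat{\mathcal O}$. So, in the same way, the second identity is the second condition in (7).

For sufficiently divisible $N$, both $R_u\phi_t$ and $\chi_t(u)\phi_t$ depend only on $u$ modulo $N$. The elements $d_N$ represent all unit classes modulo $N$. So the third identity is the third condition in (7). ∎

## 6. The local problem

Fix $t$ and $\mathfrak p$, and drop them from the subscripts. Let $V_{t,\mathfrak p}\subset\mathcal S(F_\mathfrak p)$ be defined by the local versions of (7). Write $\mathfrak p^j$ for $\varpi^j\mathcal O_\mathfrak p$, and put
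$$C_j=\varpi^j\mathcal O_\mathfrak p^\times,\qquad \lambda_j(x)=\lambda(\varpi^{-j}x),\qquad r=v(\mathfrak r_t),\qquad \delta=v(\mathfrak d).$$

**Proposition 7.** *If $\mathfrak p\in P\cap Q$ and $\chi$ is trivial, then $V_{t,\mathfrak p}=0$. Otherwise, a basis of $V_{t,\mathfrak p}$ consists of the $\lambda_j$ with*
$$C_j\subset A,\qquad C_{-j-r-\delta}\subset B.\tag{8}$$

*Proof.* If $\mathfrak p\notin P$, then $A$ is a fractional ideal. If $\mathfrak p\in P$, every $x\in A$ satisfies $v(tx^2)=v(\alpha)$, so $A$ is contained in a single $C_j$. The same alternatives hold for $B$ and $Q$.

*Case 1: $\chi$ is nontrivial.* Its conductor is $\mathfrak p^r$. A function with $\phi(ux)=\chi(u)\phi(x)$ vanishes at $0$, hence near $0$. It is therefore a finite linear combination of the $\lambda_j$.

The Gauss integral $\int_{\mathcal O_\mathfrak p^\times}\chi(u)\mathbf e_\mathfrak p(-uy)\,du$ is nonzero exactly when $v(y)=-r-\delta$. Thus $\lambda_j$ and $\hat\lambda_j$ have supports exactly $C_j$ and $C_{-j-r-\delta}$. Each of these two families of supports is pairwise disjoint. So a combination lies in $V_{t,\mathfrak p}$ exactly when every $j$ that occurs satisfies (8).

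In the remaining cases $\chi$ is trivial, so $\phi$ and $\hat\phi$ are constant on each $C_j$. We use
$$\widehat{1_{\mathfrak p^j}}=q^{-j}1_{\mathfrak p^{-j-\delta}}.$$

*Case 2: $\mathfrak p\notin P\cup Q$.* Here $r=0$. Write $A=\mathfrak p^a$ and $B=\mathfrak p^b$. The support conditions say that $\phi$ is supported on $\mathfrak p^a$ and is invariant under translation by $\mathfrak p^{-b-\delta}$. The unit-invariant functions of this kind have basis $\lambda_j=1_{\mathfrak p^j}$, for $a\le j\le-b-\delta$. This range is (8).

*Case 3: $\mathfrak p\in P$.* Here $r=1$. Choose $j$ with $A\subset C_j$. A nonzero $\phi\in V_{t,\mathfrak p}$ must be a multiple of $\lambda_j=1_{C_j}$, and this requires $C_j\subset A$. The transform
$$\hat\lambda_j=q^{-j}1_{\mathfrak p^{-j-\delta}}-q^{-j-1}1_{\mathfrak p^{-j-1-\delta}}$$
has support exactly $\mathfrak p^{-j-1-\delta}$. If $\mathfrak p\in Q$, then $0\notin B$, so $V_{t,\mathfrak p}=0$. Otherwise $B$ is an ideal, and it contains this support exactly when it contains $C_{-j-1-\delta}$.

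*Case 4: $\mathfrak p\in Q\setminus P$.* Again $r=1$. Choose $j$ with $B\subset C_{-j-1-\delta}$. We have
$$\lambda_j=1_{\mathfrak p^j}-q1_{\mathfrak p^{j+1}},\qquad \hat\lambda_j=-q^{-j}1_{C_{-j-1-\delta}}.$$
So a nonzero $\phi\in V_{t,\mathfrak p}$ must be a multiple of $\lambda_j$, and this requires $C_{-j-1-\delta}\subset B$. The support of $\lambda_j$ is $\mathfrak p^j$. It lies in the ideal $A$ exactly when $C_j\subset A$. ∎

The argument applies to all primes, including those above $2$.

## 7. Proof of Theorem A

**Part (ii).** By Lemma 1, Lemma 4 and Proposition 6, the map
$$\bigoplus_{t\in T}V_t\longrightarrow M(\Gamma,J),\qquad(\phi_t)\longmapsto\sum_t\theta_{t,\phi_t},$$
is an isomorphism.

Fix $t$. For almost all $\mathfrak p$, we have $A_\mathfrak p=B_\mathfrak p=\mathcal O_\mathfrak p$, $\chi_{t,\mathfrak p}=1$ and $\mathfrak p\nmid\mathfrak d$. At these primes $V_{t,\mathfrak p}=\mathbb C1_{\mathcal O_\mathfrak p}$.

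Every $\phi\in\mathcal S$ has the form $\phi_S\otimes\bigotimes_{\mathfrak p\notin S}1_{\mathcal O_\mathfrak p}$, where $S$ is a finite set containing the remaining primes and $\phi_S\in\bigotimes_{\mathfrak p\in S}\mathcal S(F_\mathfrak p)$. In this finite tensor product, each condition of (7) cuts out the tensor product of the corresponding local subspaces. The intersection of such tensor products is the tensor product of the local intersections. Hence $V_t$ is the restricted tensor product of the $V_{t,\mathfrak p}$.

By Proposition 7, $V_t=0$ unless (A0) holds. If (A0) holds, a basis of $V_t$ consists of the products $\bigotimes_\mathfrak p\lambda_{j_\mathfrak p}$ with every $j_\mathfrak p$ satisfying (8). Put $\mathfrak a=\prod\mathfrak p^{j_\mathfrak p}$. Then (8) is exactly (A1) and (A2), and the associated theta series is $\Theta_{t,\mathfrak a}$.

**Part (iii).** By (2) and (3), the expansion of $\theta_{t,\phi}$ at a cusp $s\in F$ is $t^{-k}\theta_{1/t,\widehat{U_s\phi}}$, up to a factor independent of $t$ and $\phi$. If $m\ne0$, neither this expansion nor the one at $\infty$ has a constant term.

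Let $m=0$. The constant terms at $\infty$ and at $s$ are then
$$\phi(0)\qquad\text{and}\qquad t^{-k}\int_{\mathbb A_f}\phi(x)\mathbf e(stx^2/2)\,dx.\tag{9}$$
If $\chi_{t,\mathfrak p}(-1)=-1$ for some $\mathfrak p$, every $\phi\in V_t$ is odd in the coordinate $x_\mathfrak p$. Both quantities in (9) vanish, so $\theta_{t,\phi}$ is cuspidal.

It remains to show that a cusp form $f=\sum_t\theta_{t,\phi_t}$ is zero if every $\phi_t$ is invariant under $\prod_\mathfrak p\{\pm1\}$.

Let $\pi_t(x)=tx^2/2$. Let $\mu_t$ be the image under $\pi_t$ of the finite complex measure $t^{-k}\phi_t(x)\,dx$ on $\mathbb A_f$. By (9), the Fourier transform of $\sum_t\mu_t$ vanishes on $F$. It is continuous and $F$ is dense, so it vanishes everywhere. Therefore $\sum_t\mu_t=0$.

Suppose that some $\phi_t$ takes a value $\kappa\ne0$, and let $E=\phi_t^{-1}(\kappa)$. This set is compact and open. The fibres of $\pi_t$ are the orbits of $\prod_\mathfrak p\{\pm1\}$, so $\pi_t^{-1}(\pi_t(E))=E$. Hence
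$$\mu_t(\pi_t(E))=t^{-k}\kappa\operatorname{vol}(E)\ne0.$$

Now let $t'\ne t$ in $T$. The nonsquare $t'/t$ remains a nonsquare in some $F_\mathfrak p$. So $\pi_{t'}^{-1}(\pi_t(E))$ lies in the null set $\{x:x_\mathfrak p=0\}$, and $\mu_{t'}(\pi_t(E))=0$. This contradicts $\sum_t\mu_t=0$.

**Part (iv).** The computation of $V_t$ above used only the triple $(\alpha,\beta,\psi)$. So an admissible pair gives a nonzero function $f=\Theta_{t,\mathfrak a}$ satisfying the three laws of Proposition 6.

The matrices $\gamma$ for which $f(\gamma z)/f(z)$ is a constant of modulus one times $(cz+d)^k$ form a group. By Lemma 4, this group contains $\Gamma$. Thus $J(\gamma,z)=f(\gamma z)/f(z)$ is a multiplier satisfying (1), and the last line of (1) shows that it is congruence. It is unique by Lemma 5. ∎

## 8. Proofs of the corollaries

**Proof of Corollary B.** Here $\mathfrak b=\mathcal O$, and (6) gives $\alpha=\beta=0$. Hence $P=Q=\emptyset$ and $\mathfrak r_t=\mathfrak f_t$.

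Condition (A1) says that $t\mathfrak a^2\subset\mathcal O$. Condition (A2) says that
$$t^{-1}(\mathfrak a\mathfrak f_t\mathfrak d)^{-2}\subset4\mathfrak d^{-2}\mathfrak c^{-1},$$
which is equivalent to $4\mathfrak f_t^2t\mathfrak a^2\mid\mathfrak c$. For fixed $t$, the equation $t\mathfrak a^2=\mathfrak s_t\mathfrak m^2$ matches the $\mathfrak a$ satisfying (A1) bijectively with the integral ideals $\mathfrak m$. This gives the dimension formula.

For $\mathfrak c=4\mathcal O$ and $\psi=1$, the formula counts the $t\in T$ with $\mathfrak f_t=\mathfrak s_t=\mathcal O$. These are the square classes for which $F(\sqrt t)/F$ is unramified at all places. By class field theory, their number is $|\mathrm{Cl}_F/\mathrm{Cl}_F^2|$. ∎

**Proof of Corollary C.** *Necessity.* Take an admissible pair $(t,\mathfrak a)$, and let $\Sigma=\{\mathfrak p:\chi_{t,\mathfrak p}(-1)=-1\}$. Then $|\Sigma|\equiv|m|\pmod 2$. Fix $\mathfrak p$, drop the subscripts, and put
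$$r=v(\mathfrak r_t),\qquad w=v(t\mathfrak a^2\mathfrak b^{-1}),\qquad w'=v\big(t^{-1}(\mathfrak a\mathfrak r_t\mathfrak d)^{-2}\mathfrak b'^{-1}\big).$$
The definition of $\mathfrak b'$ gives
$$v(\mathfrak c)=2\tau+2r+w+w'.\tag{10}$$

Apply (A1) to $x$ and $ux$, for a unit $u$, and subtract. This gives $w\ge-\rho$. Condition (A1) also shows that $w<0$ exactly when $\mathfrak p\in P$. Likewise $w'\ge-\rho$, and $w'<0$ exactly when $\mathfrak p\in Q$.

If $\mathfrak p\in\Sigma$, then $r\ge\tau+1$, since $-1\equiv1\pmod{\mathfrak p^\tau}$. So (10) gives $v(\mathfrak c)\ge\ell^-$.

Let $\mathfrak p\notin\Sigma$. For odd $\mathfrak p$ we have $\ell^+=0$. For $q\ge4$ we have $\rho=0$, so $v(\mathfrak c)\ge2\tau=\ell^+$. For $q=2$ there are three cases:

- If $\chi$ is trivial and $\mathfrak p\notin P\cup Q$, then $v(\mathfrak c)\ge2\tau\ge\ell^+$.
- If $\chi$ is trivial and $\mathfrak p\in P\cup Q$, then $r=1$. By (A0), only one of $w,w'$ is negative. So $v(\mathfrak c)\ge2\tau+2-\rho=\ell^+$.
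- If $\chi$ is nontrivial, then $r\ge2$. Since $\chi$ is even, $r\ge3$ when $F_\mathfrak p=\mathbb Q_2$. Thus $r\ge\rho$, and $v(\mathfrak c)\ge2\tau\ge\ell^+$.

*Sufficiency.* A form restricts to groups of every multiple of its level. So we may assume that all the inequalities on $v_\mathfrak p(\mathfrak c)$ are equalities. Choose local data as follows; each row satisfies (10).

| Prime | $\psi_\mathfrak p$ | $r$ | $w$ | $w'$ |
|---|---|---|---|---|
| $\mathfrak p\in\Sigma$ | odd, of conductor $\mathfrak p^{\tau+1}$ | $\tau+1$ | $-\rho$ | $-\rho$ |
| $\mathfrak p\notin\Sigma$, $F_\mathfrak p=\mathbb Q_2$ | trivial | $1$ | $-3$ | $0$ |
| all others | trivial | $0$ | $0$ | $0$ |

The odd character in the first row exists because $-1\not\equiv1\pmod{\mathfrak p^{\tau+1}}$.

Put $\psi=\prod\psi_\mathfrak p$, $\mathfrak b=\prod\mathfrak p^{-w_\mathfrak p}$ and $\alpha=1$. Since $F/\mathfrak b'=\bigoplus_\mathfrak pF_\mathfrak p/\mathfrak b'_\mathfrak p$, we can choose $\beta$ with
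$$\beta\equiv\varpi_\mathfrak p^{-2r_\mathfrak p-2v_\mathfrak p(\mathfrak d)}\pmod{\mathfrak b'_\mathfrak p}\qquad\text{for all }\mathfrak p.$$
By (10), $v_\mathfrak p(\mathfrak b')=-2r_\mathfrak p-2v_\mathfrak p(\mathfrak d)-w'_\mathfrak p$. Hence $P=\{\mathfrak p:w_\mathfrak p<0\}$, $Q=\{\mathfrak p:w'_\mathfrak p<0\}$ and $\mathfrak r_1=\prod\mathfrak p^{r_\mathfrak p}$.

The pair $(1,\mathcal O)$ satisfies (A0) because $P\cap Q\subset\Sigma$. It satisfies (A1) and (A2) because $w,w'\ge-\rho$. Also $\psi(-1)=(-1)^{|\Sigma|}=(-1)^{|m|}$. Theorem A(iv) now provides a multiplier for which $\Theta_{1,\mathcal O}$ is a nonzero form.

The assertion about cusp forms follows in both directions from A(iii). ∎
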